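\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\rho=\varrho
\let\eps=\varepsilon
\let\sm=\smallsetminus
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Sharp exponents for uniformly dense and inseparable graphs]
{Sharp exponents for spanning subgraphs of uniformly dense and inseparable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebsen, Maesaka, Reiher, Schacht, and Sch\"ulke proved that large $(\rho,d)$-dense and
$\mu$-inseparable graphs contain the $k$-th power of a Hamiltonian cycle if $\rho$ is small enough.
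Their proof needs $\rho$ to be doubly exponentially small in $1/\mu$. We obtain a polynomial
bound, valid for all $k$, $d$, $\mu$ and for graphs of every order. For fixed $k$ and $\mu$ it reads
$\rho=d^{2k-1+o(1)}$, and this exponent is optimal for every $k\ge2$ and $\mu<1/(k+1)$.
For fixed $k$ and $d$ it reads $\rho=\Omega(\mu^{2\lfloor k/2\rfloor+2})$. When $d\le 1/4$, this is
optimal up to a constant factor for $2\le k\le5$, and a smaller exponent for any larger $k$ would
improve the exponent in the K\H{o}v\'ari--S\'os--Tur\'an theorem. A bound of the same form suffices
for all $(k+1)$-colourable spanning subgraphs of bounded degree and small bandwidth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We investigate how evenly the edges of a graph without sparse cuts have to be distributed to force
powers of Hamiltonian cycles. The \emph{$k$-th power} of a graph arises by joining all pairs of
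vertices at distance at most $k$. A \emph{$k$-path} is the $k$-th power of a path on at least $k$
vertices. The tuples $\vec x$ and $\vec y$ of its first and last $k$ vertices are its \emph{ends},
the remaining vertices are \emph{inner}, and we also speak of an \emph{$(\vec x,\vec y;k)$-path}.

Confirming conjectures of P\'osa and Seymour for large $n$, Koml\'os, S\'ark\"ozy, and
Szemer\'edi~\cite{KSS} showed that $n$-vertex graphs of minimum degree at least $\frac k{k+1}n$
contain the $k$-th power of a Hamiltonian cycle. Much smaller degrees suffice once large sparse
sets and sparse cuts are excluded. We write $e(U)$ for the number of edges inside $U$ and $e(X,Y)$
for the number of adjacent pairs in $X\times Y$.

\begin{dfn}
A graph $G=(V,E)$ on $n\ge1$ vertices is \emph{$(\rho,d)$-dense} if
$e(U)\ge d|U|^2/2-\rho n^2$ for all $U\subseteq V$. It is \emph{$\mu$-inseparable} if
$e(X,V\sm X)\ge\mu|X||V\sm X|$ for all $X\subseteq V$.
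\end{dfn}

Staden and Treglown~\cite{ST} found $k$-th powers of Hamiltonian cycles in $(\rho,d)$-dense graphs
with small $\rho$ and minimum degree at least $(\frac12+\mu)n$. Subsequently their degree condition
was weakened to inseparability.

\begin{thm}[Ebsen, Maesaka, Reiher, Schacht \& Sch\"ulke~\cite{EMRSS}]\label{thm:old}
Given $k\ge1$ and $d,\mu\in(0,1]$, there is some $\rho>0$ such that all sufficiently large
$(\rho,d)$-dense and $\mu$-inseparable graphs contain the $k$-th power of a Hamiltonian cycle.
\end{thm}

The connecting lemma of~\cite{EMRSS} blows up the vertices of a walk of length up to about $8/\mu$
one at a time, and each step raises a density to the power $k+1$. The resulting $\rho$ is smaller
than $2^{-(k+1)^{8/\mu}}$. Lang and Sanhueza-Matamala~\cite{LS} later placed Theorem~\ref{thm:old}
in their general theory of Hamilton frameworks, but their derivation relies on the same connectivity
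result. We are not aware of a better bound in the literature.

For $k\ge 1$ and $d,\mu\in(0,1]$ we set
\[
 s=\Big\lfloor\frac k2\Big\rfloor+1
 \qquad\text{and}\qquad
 \Lambda=\sqrt{\log\frac2d\cdot\log\frac2{\max\{d,\mu\}}}\,,
\]
where logarithms are natural. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $k\ge1$, $d,\mu\in(0,1]$, and
\begin{equation}\label{eq:rho}
 \rho\le \mu^{2s}\,d^{\,2k-1}\,e^{-Ck\Lambda},
\end{equation}
then every $(\rho,d)$-dense and $\mu$-inseparable graph contains the $k$-th power of a Hamiltonian
cycle.
\end{thm}

Since $\Lambda\le\log(2/d)$, it is enough that $\rho\le\mu^{2s}(d/2)^{(C+2)k}$. There is no separate
lower bound on the number $n$ of vertices. Thus the parameters may depend on $n$: the theorem
covers polynomially small $d$ and $\mu$, as well as powers $k$ of order $\log n$.

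To discuss the accuracy of~\eqref{eq:rho}, let $\rho^*=\rho^*(k,d,\mu)$ be the supremum of all $\rho$
for which the conclusion of Theorem~\ref{thm:old} holds. We let one parameter vary at a time.

\begin{thm}\label{thm:sharp}
Let $k\ge2$.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{it:d} If $k$ and $\mu<\frac1{k+1}$ are fixed and $d\to0$, then $\rho^*=d^{\,2k-1+o(1)}$.
\item\label{it:mu} If $k$ and $d\le\frac14$ are fixed and $\mu\to0$, then $\rho^*=\Omega(\mu^{2s})$
and $\rho^*=O(\mu^{s+1})$. Moreover, $\rho^*=\Theta(\mu^{2s})$ holds for $k\le5$, and for every $k$
such that $\ex(N,K_{s,s})=\Omega(N^{2-1/s})$.
\item\label{it:k} If $d,\mu\le\frac14$ are fixed and $k\to\infty$, then $\rho^*=2^{-\Theta(k)}$.
\end{enumerate}
\end{thm}

The construction for~\ref{it:d} uses Brada\v{c}'s recent lower bound on off-diagonal Ramsey
numbers~\cite{Bradac}. The hypothesis at the end of~\ref{it:mu} is the well-known conjecture that
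the bound of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} is tight. It is known for $s=2,3$
(see~\cite{Brown,ERS}) and open for $s\ge4$.

By Tur\'an's theorem, an $n$-vertex graph with independence number $a$ is
$\big(\frac{a}{4n^2},\frac1{2a}\big)$-dense (see~\eqref{eq:turan}). With these values and fixed $k$
and $\mu$, condition~\eqref{eq:rho} follows from $a^{2k}\le n^{2}e^{-O(\sqrt{\log n})}$. This gives a
result of Ramsey--Tur\'an type. For graphs with independence number $o(n)$, the minimum degree
needed for powers of Hamiltonian cycles was studied by Chen, Han, Tang, and Yang~\cite{CHTY}.

\begin{cor}\label{cor:ind}
For $k\ge2$, $\mu,\eps>0$, and sufficiently large $n$, every $\mu$-inseparable $n$-vertex graph with
independence number at most $n^{1/k-\eps}$ contains the $k$-th power of a Hamiltonian cycle.
\end{cor}

We shall see that the exponent $1/k$ is optimal for all $\mu<\frac1{k+1}$.

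Finally, we obtain the same improvement for the version of the bandwidth theorem~\cite{BST} proved
in~\cite{EMRSS}. Here $\bw(H)\le b$ means that the vertices of $H$ can be numbered
$1,\dots,|V(H)|$ so that the numbers of adjacent vertices differ by at most $b$.

\begin{thm}\label{thm:bw}
There is an absolute constant $C$ such that for all $k\ge2$, $\Delta\ge1$, and $d,\mu\in(0,1]$ there
are $\beta>0$ and $n_0$ with the following property. If $\rho$ satisfies~\eqref{eq:rho} and
$n\ge n_0$, then every $(\rho,d)$-dense and $\mu$-inseparable $n$-vertex graph contains all
$n$-vertex graphs $H$ with $\chi(H)\le k+1$, $\Delta(H)\le\Delta$, and $\bw(H)\le\beta n$.
\end{thm}

\subsection*{Organisation}
Section~\ref{sec:dense} provides the tools for finding cliques and $k$-paths, including the Crossing
Lemma, which is the source of the exponent $2s$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:abs} and Theorem~\ref{thm:bw} in Section~\ref{sec:bw}. The constructions for
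Theorem~\ref{thm:sharp} appear in Section~\ref{sec:constr}, and Section~\ref{sec:remarks} lists what
remains open.

\section{Cliques and paths in uniformly dense graphs}\label{sec:dense}

\subsection{Constants and notation}\label{sec:const}
We prove Theorem~\ref{thm:main} with $C=2400$ and make no attempt to optimise this value. The case
$k=1$ is treated separately in Section~\ref{sec:pf}. Until then, $k\ge2$ and $G=(V,E)$ is a
$(\rho,d)$-dense and $\mu$-inseparable graph on $n$ vertices, where $\rho$ satisfies~\eqref{eq:rho}.
Put
\[
 D=\frac2d,\qquad m=\sqrt{\frac{2\rho}d}\,n,\qquad q=2mD^{k-1},\qquad
 \delta=\frac{\max\{d,\mu\}}{100}.
\]
The density assumption becomes
\begin{equation}\label{eq:dense}
 2e(U)\ge d\,(|U|^2-m^2)\qquad\text{for all }U\subseteq V.
\end{equation}
Hence independent sets have size at most $m$, and in particular $m\ge1$. By inseparability all
degrees are at least $\mu(n-1)$.

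Let $t$ be the least integer with $t\ge2k$ and $\delta^{t^2}\le D^{-k^2}$, and set $\eta=\delta^t$.
Then
\begin{equation}\label{eq:eta}
 \eta\le\delta^{2k}\le100^{-2k}\qquad\text{and}\qquad \eta^t\le D^{-k^2}.
\end{equation}
Since $\log(1/\delta)\le7\log(2/\max\{d,\mu\})\le7\Lambda$, we have
\[
 \log(1/\eta)\le2k\log(1/\delta)+k\sqrt{\log D\cdot\log(1/\delta)}\le17k\Lambda .
\]
On the other hand,~\eqref{eq:rho} gives $q\le2^{k+1}\mu^sn\,e^{-1200k\Lambda}$, and
$2^{k+1}\le e^{2k\Lambda}$. Therefore
\begin{equation}\label{eq:q}
 2k\le q\le\eta^{70}\mu^sn\le\eta^{70}\mu^2n .
\end{equation}
We use~\eqref{eq:eta} and~\eqref{eq:q} in numerical estimates without further comment.

For a set or tuple $K$ of vertices, $N(K)$ denotes its common neighbourhood. Given a nonempty set
$T\subseteq V$, we let
\[
 \widehat T=\{v\in V\colon |N(v)\cap T|\ge\delta|T|\},
\]
and we call a copy $K$ of $K_k$ \emph{attached to $T$} if $|N(K)\cap T|\ge\eta^5|T|$. We often use
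the following averaging argument: if $e(X,Y)\ge2\gamma|X||Y|$, then at least $\gamma|X|$ vertices
of $X$ have at least $\gamma|Y|$ neighbours in $Y$.

The next observation explains the choice of $\delta$. Let $W\subseteq V'\subseteq V$ with $|W|\ge q$
and $|V\sm V'|\le\mu n/4$. Then
\begin{equation}\label{eq:pair}
 e(W,B)\ge4\delta|W||B|,\qquad\text{where}\quad
 B=\begin{cases}W&\text{if }d\ge\mu,\\ V'&\text{if }d<\mu.\end{cases}
\end{equation}
Indeed, in the first case $2e(W)\ge d|W|^2/2$ by~\eqref{eq:dense}, and in the second case every
vertex has at least $\mu n/2$ neighbours in $V'$.

\subsection{Counting cliques}
Let $\kappa_j(U)$ be the number of ordered copies of $K_j$ in $G[U]$, with $\kappa_0(U)=1$. In the
spirit of Moon and Moser~\cite{MM} we compare ratios of consecutive clique counts.

\begin{lemma}\label{lem:growth}
Let $(U_\omega)$ be a finite family of subsets of $V$. Put $\kappa_j=\sum_\omega\kappa_j(U_\omega)$,
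and $r_j=\kappa_j/\kappa_{j-1}$ whenever $\kappa_{j-1}>0$. If $j\ge1$ and $r_j\ge2m$, then
$r_{j+1}\ge\max\{r_j/D,\,r_j/(2m)\}$.
\end{lemma}

\begin{proof}
Choose one of the pairs $(\omega,K)$ counted by $\kappa_{j-1}$ uniformly at random and let
$X=N(K)\cap U_\omega$. Then $\EE|X|=r_j$ and $\EE[2e(X)]=r_jr_{j+1}$. By~\eqref{eq:dense} and
Jensen's inequality, $r_jr_{j+1}\ge d(r_j^2-m^2)\ge r_j^2/D$. Tur\'an's theorem gives
$2e(X)\ge|X|^2/m-|X|$, whence also $r_jr_{j+1}\ge r_j^2/m-r_j\ge r_j^2/(2m)$.
\end{proof}

For a single set $U$ with $|U|\ge q$, induction yields $r_j\ge D^{1-j}|U|$ for $j\le k+1$.
Consequently, such a set satisfies
\begin{equation}\label{eq:count}
 \kappa_j(U)\ge D^{-\binom j2}|U|^j\ge\eta^t|U|^j\qquad(1\le j\le k+1)
\end{equation}
and
\begin{equation}\label{eq:ratio}
 \frac{\kappa_{k+1}(U)}{\kappa_k(U)}\ge\max\Big\{\frac{|U|}{D^k},\frac{|U|}q\Big\}.
\end{equation}
For an arbitrary set $U\subseteq V$ it follows that
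\begin{equation}\label{eq:count2}
 \kappa_j(U)\ge D^{-\binom j2}\big(|U|^j-q^j\big)\qquad(1\le j\le k+1).
\end{equation}

The pruning argument in the next proof is the one used for the Path Lemma in~\cite{EMRSS}.

\begin{lemma}[Path Lemma]\label{lem:path}
Let $|U|\ge q/\eta$, and let $\cB\subseteq U^k$ be invariant under permuting coordinates, with
$|\cB|\le\eta^{2t}|U|^k$. Then at least $\frac12\eta^t|U|^{k+1}$ ordered copies of $K_{k+1}$ in $U$
contain no member of $\cB$. Moreover, $U$ contains a $k$-path on at least $\max\{2k,\eta|U|/q\}$
vertices in which no $k$ consecutive vertices form a member of $\cB$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, at most $(k+1)\eta^{2t}|U|^{k+1}\le\kappa_{k+1}(U)/2$ ordered copies of
$K_{k+1}$ contain a member of $\cB$, and the first assertion follows. The other copies form a
$(k+1)$-uniform hypergraph. By~\eqref{eq:ratio} it has at least $\ell\,\kappa_k(U)/k!$ edges, where
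\[
 \ell=\frac{|U|}{2(k+1)q}\ge\max\{2k,\eta|U|/q\}.
\]
As long as some $k$-set lies in at least one but in fewer than $\ell$ edges, delete these edges.
Each of the $\kappa_k(U)/k!$ copies of $K_k$ is treated at most once, so some edges survive. Consider
a longest sequence of distinct vertices in which any $k+1$ consecutive vertices form a surviving
edge. Its last $k$ vertices are extended to a surviving edge by at least $\ell$ vertices, and by
maximality all of these occur in the sequence. This sequence is the required $k$-path.
\end{proof}

\subsection{Cliques with many common neighbours}
The following lemma is a standard application of dependent random choice (see~\cite{FS}).

\begin{lemma}\label{lem:drc}
Let $B_1,B_2\subseteq V$ and $W\subseteq\widehat B_1\cap\widehat B_2$ be nonempty, and let
$1\le r\le2k$ and $j\ge1$. There is a set $U\subseteq W$ with $|U|\ge\eta^3|W|$ such that all but at
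most $\eta^{jt}|U|^r$ tuples $\vec x\in U^r$ satisfy $|N(\vec x)\cap B_i|\ge\eta^{j+3}|B_i|$ for both
$i=1,2$.
\end{lemma}

\begin{proof}
Pick $t$ vertices from each of $B_1$ and $B_2$, uniformly and independently, and let $U$ be their
common neighbourhood in $W$. With $u=\eta^2|W|$ we have $\EE|U|\ge u$, so $\EE|U|^r\ge u^r$. The
number $Z$ of exceptional tuples in $U^r$ satisfies
\[
 \EE Z\le\eta^{(j+3)t}|W|^r=\eta^{(j+3)t-2r}u^r\le\tfrac12\eta^{jt}u^r,
\]
because $r\le t$. Hence some outcome has $|U|^r-\eta^{-jt}Z\ge u^r/2$, and this outcome is as
required.
\end{proof}

Taking $r=k$ and $j=2$ and applying the Path Lemma to $U$, we arrive at the following.

\begin{cor}\label{cor:att}
If $W\subseteq\widehat B_1\cap\widehat B_2$ and $|W|\ge q/\eta^4$, then $W$ contains a $k$-path on at
least $\max\{2k,\eta^4|W|/q\}$ vertices in which any $k$ consecutive vertices are attached to both
$B_1$ and $B_2$. It also contains at least $\eta^{4t}|W|^{k+1}$ ordered copies of $K_{k+1}$ all of
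whose $k$-subsets are attached to $B_1$ and $B_2$.\qed
\end{cor}

\begin{cor}\label{cor:rich}
Every $W\subseteq V$ with $|W|\ge q/\eta^5$ contains a $k$-path on $2k$ vertices each of whose ends
has at least $\eta^5|W|$ common neighbours. It also contains at least $\eta^{5t}|W|^{k+1}$ ordered
copies of $K_{k+1}$ all of whose $k$-subsets have at least $\eta^5|W|$ common neighbours.
\end{cor}

\begin{proof}
Take $B\supseteq W$ from~\eqref{eq:pair} with $V'=V$. By averaging, $|W\cap\widehat B|\ge\eta|W|$.
Apply Corollary~\ref{cor:att} to $W\cap\widehat B$ with $B_1=B_2=B$.
\end{proof}

\subsection{Crossing a sparse pair}
A $k$-path can pass from a set $A$ to a set $B$ without using a $K_{k,k}$ between them. It is enough
to have a clique with $s$ vertices in $A$ and $s-1$ vertices in $B$ that can be extended on each side
separately.

\begin{lemma}[Crossing Lemma]\label{lem:cross}
Let $T,T'\subseteq V$ be nonempty, and let $A\subseteq\widehat T$ and $B\subseteq\widehat{T'}$ be
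disjoint. Suppose that $e(A,B)\ge p|A||B|$, where $p\ge\mu/16$ and
\[
 \theta:=\min\{p^{s-1}|A|,\;p^s|B|\}\ge q/\eta^9 .
\]
Then $A\cup B$ contains a $k$-path on at most $4k$ vertices with disjoint ends, the first attached
to $T$ and the last attached to $T'$.
\end{lemma}

\begin{proof}
Put $w=q/\eta^4$. Suppose first that $d<\mu$. Then $p\ge2\delta$, so
$|A\cap\widehat B|\ge\delta|A|\ge w$. Corollary~\ref{cor:att} gives a $K_k$ in $A$ attached to $T$ and
to $B$. It has at least $\eta^5|B|\ge w$ common neighbours in $B$, and among them there is a $K_k$
attached to $T'$. These two cliques form the desired $k$-path.

From now on let $d\ge\mu$. Then $\eta\le D^{-2k}$ and thus $\theta\ge wD^{10k}$. Write $a=s$ and
$b=s-1$, so that $1\le b<a\le k$. Let $\kappa(i,j)$ be the number of ordered cliques in
$A^i\times B^j$, and put $\Pi=p^{ab}|A|^a|B|^b$. Note that
\begin{equation}\label{eq:Pi}
 \Pi\ge\theta^a|B|^b\qquad\text{and}\qquad\Pi\ge\theta^b|A|^a.
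\end{equation}
Two applications of Jensen's inequality show $\sum_{\vec y\in B^b}|N(\vec y)\cap A|^a\ge\Pi$. Letting
$\vec x$ range over the ordered copies of $K_a$ in $A$, we infer from~\eqref{eq:count2} that
\[
 \sum_{\vec x}|N(\vec x)\cap B|^b=\sum_{\vec y\in B^b}\kappa_a\big(N(\vec y)\cap A\big)
 \ge D^{-\binom a2}\big(\Pi-q^a|B|^b\big)\ge\tfrac12D^{-\binom a2}\Pi .
\]
As $\binom a2=ab/2$, we have $q^b|A|^a\le D^{-10kb}\Pi\le\frac14D^{-\binom a2}\Pi$. Another
application of~\eqref{eq:count2} therefore gives
\begin{equation}\label{eq:kab}
 \kappa(a,b)=\sum_{\vec x}\kappa_b\big(N(\vec x)\cap B\big)
 \ge\tfrac14D^{-\binom a2-\binom b2}\Pi=\tfrac14D^{-b^2}\Pi\ge D^{-2ab}\Pi .
\end{equation}

Now apply Lemma~\ref{lem:growth} to the sets $N(\vec y)\cap A$, where $\vec y$ ranges over the ordered
copies of $K_b$ in $B$. Here $r_i=\kappa(i,b)/\kappa(i-1,b)$. By~\eqref{eq:Pi} and~\eqref{eq:kab} we
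have $r_1\cdots r_a\ge(D^{-2b}\theta)^a$, so $r_i\ge D^{-2k}\theta$ for some $i\le a$. Since
$D^{-3k}\theta\ge2m$, the lemma yields $r_a\ge D^{-3k}\theta\ge wD^{7k}$. The same argument applies
with the two sides exchanged, and thus
\begin{equation}\label{eq:ratios}
 \kappa(a,b)\ge wD^{7k}\max\{\kappa(a-1,b),\,\kappa(a,b-1)\}.
\end{equation}

Call a vertex of a set $U$ \emph{extendable in $U$} if it belongs to a $K_k$ in $U$ with at least $w$
common neighbours in $U$. Fewer than $wD^k$ vertices of $U$ are not extendable, as otherwise we could
apply~\eqref{eq:ratio} to the set of these vertices. So by~\eqref{eq:ratios} there is a clique
$(x_1,\dots,x_a,y_1,\dots,y_b)\in A^a\times B^b$ such that
\begin{align*}
 &x_a\text{ is extendable in }A\cap N(x_1,\dots,x_{a-1},y_1,\dots,y_b),\text{ and}\\
 &y_b\text{ is extendable in }B\cap N(x_1,\dots,x_a,y_1,\dots,y_{b-1}).
\end{align*}
Choose further vertices $x_{a+1},\dots,x_k$ and $y_{b+1},\dots,y_k$ from the two cliques witnessing
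this. Then $\{x_1,\dots,x_k\}$ is a clique with at least $w$ common neighbours in $A$, and
$\{y_1,\dots,y_k\}$ is a clique with at least $w$ common neighbours in $B$. Moreover, $x_iy_j$ is an
edge whenever $i\le a$ or $j\le b$. In the sequence
\[
 x_k,\dots,x_1,y_1,\dots,y_k
\]
all other pairs $x_i,y_j$ have distance $i+j-1\ge2s>k$, so this sequence is a $k$-path. By
Corollary~\ref{cor:att} we can prepend a $K_k$ in $A\cap N(x_1,\dots,x_k)$ attached to $T$ and append
a $K_k$ in $B\cap N(y_1,\dots,y_k)$ attached to $T'$.
\end{proof}

\section{Hubs and the absorption method}\label{sec:abs}

Like~\cite{EMRSS}, we use the absorption method of R\"odl, Ruci\'nski, and
Szemer\'edi~\cite{RRS}. The main difference lies in how connections are made. We divide almost all
vertices into a few classes, each served by a small \emph{hub} through which attached cliques can be
joined. A long connection alternates between hubs and applications of the Crossing Lemma. Every
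crossing starts afresh, and so the losses do not accumulate.

Two simple facts will be used throughout. A sequence of disjoint copies of $K_k$, in which consecutive
copies are completely joined, is a $k$-path however the copies are ordered internally. Also, gluing
otherwise disjoint $k$-paths along a common end produces a $k$-path.

\subsection{Hubs}
In this subsection $\lambda\ge\eta^{30}\mu n$ is an integer. In particular, $q\le\eta^{40}\lambda$.

\begin{dfn}
A \emph{$\lambda$-hub} consists of two not necessarily disjoint sets $T,S\subseteq V$ with
$|T|=\lceil\eta^3\lambda\rceil$ and $|S|=\lambda$, and a family of copies of $K_k$ in $T$, called
\emph{ports}, with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Every port has at least $\eta^{14}\lambda$ common neighbours in $S$.
\item\label{H2} Every $Z\subseteq T$ with $|Z|\ge\eta^6|T|$ contains a $k$-path on $2k$ vertices whose
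ends are ports.
\item\label{H3} Let $\vec x,\vec x'$ be disjoint ordered copies of $K_k$, each of which is a port or
is attached to $T$, and let $F\subseteq V$ with $|F|\le\eta^{15}\lambda$. Then there is an
$(\vec x,\vec x';k)$-path with at most $5k$ inner vertices, all of them in $(T\cup S)\sm F$.
\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:hub}
If $W\subseteq\widehat S$ and $|W|=|S|=\lambda$, then there is a $\lambda$-hub $(T,S)$ with
$T\subseteq W$.
\end{lemma}

\begin{proof}
Call a $2k$-tuple \emph{poor} if it has fewer than $\eta^{14}\lambda$ common neighbours in $S$. Apply
Lemma~\ref{lem:drc} with $B_1=B_2=S$, $r=2k$, and $j=11$, and let $T$ be a subset of size
$c=\lceil\eta^3\lambda\rceil$ of the resulting set. Since $t\ge2k$, at most
$\eta^{11t}\lambda^{2k}\le\eta^{8t}c^{2k}$ tuples in $T^{2k}$ are poor. Let $\cB$ consist of those
$\vec x\in T^k$ for which $(\vec x,\vec y)$ is poor for more than $\eta^{3t}c^k$ tuples
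$\vec y\in T^k$. This set is invariant under permuting coordinates, and
\[
 |\cB|\le\eta^{5t}c^k\le\eta^{2t}(\eta^6c)^k .
\]
The ports are the copies of $K_k$ in $T$ whose orderings are not in $\cB$. Then~\ref{H1} is
immediate, and~\ref{H2} follows from the Path Lemma.

For~\ref{H3}, call a vertex \emph{free} if it is not in $F$, $\vec x$, or $\vec x'$ and has not been
chosen yet. At most $|F|+7k\le2\eta^{15}\lambda\le2\eta^{12}c$ vertices will ever fail to be free. A
clique attached to $T$ thus has at least $\eta^6c$ free common neighbours in $T$, and by~\ref{H2}
these contain a port. At the cost of at most $2k$ inner vertices we may therefore assume that
$\vec x$ and $\vec x'$ are ports.

By~\eqref{eq:count}, the free vertices of $T$ span at least $\eta^t(c/2)^k>2\eta^{3t}c^k$ ordered
copies of $K_k$. Choose one of them, $\vec y$, such that neither $(\vec x,\vec y)$ nor
$(\vec x',\vec y)$ is poor. Each of these two tuples has at least $2q$ free common neighbours in $S$.
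Hence there are disjoint copies $\vec z$ and $\vec z'$ of $K_k$ among the respective free common
neighbours, and $\vec x\,\vec z\,\vec y\,\vec z'\,\vec x'$ is a $k$-path.
\end{proof}

\begin{lemma}[Partition Lemma]\label{lem:part}
Let $V'\subseteq V$ with $|V\sm V'|\le\mu n/4$. There are $\lambda$-hubs
$(T_1,S_1),\dots,(T_h,S_h)$ with $h\le1/\eta$ and a partition $V'=R\cup A_1\cup\dots\cup A_h$,
possibly with empty classes, such that $|R|\le3\lambda/\eta$ and, for every $i\in[h]$,
\[
 T_i\cup S_i\subseteq R\qquad\text{and}\qquad A_i\subseteq\widehat T_i .
\]
\end{lemma}

\begin{proof}
Start with $W_1=V'$. If $|W_i|\le\lambda/\eta$, stop and put $h=i-1$. Otherwise take
$B\supseteq W_i$ from~\eqref{eq:pair}, and let $Y$ be the set of vertices of $B$ with at least
$2\delta|W_i|$ neighbours in $W_i$. Then $|Y|\ge2\delta|B|$. By averaging, some $S_i\subseteq W_i$ of
size $\lambda$ satisfies $e(Y,S_i)\ge2\delta|Y|\lambda$, and hence
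\[
 |Y\cap\widehat S_i|\ge\delta|Y|\ge2\delta^2\lambda/\eta\ge\lambda .
\]
Lemma~\ref{lem:hub} provides a $\lambda$-hub $(T_i,S_i)$ with $T_i\subseteq Y$. Set
$W_{i+1}=W_i\sm(T_i\cup\widehat T_i)$. Since $e(W_i,T_i)\ge2\delta|W_i||T_i|$, we have
$|W_{i+1}|\le(1-\delta)|W_i|$, so the process stops.

Next we bound $h$, assuming $h\ge1$. If $d<\mu$, then $\eta\le\mu$ and
$(1-\delta)^{h-1}n\ge|W_h|>\lambda/\eta\ge\eta^{30}n$. Using $\delta\ge\eta^{1/4}$ and
$\eta\le10^{-8}$ we get
\[
 h\le1+30\eta^{-1/4}\log(1/\eta)\le1/\eta .
\]
If $d\ge\mu$, then $T_j\subseteq W_j$ for all $j$. So the sets $T_j$ are pairwise disjoint, have a
common size $c\ge q$, and satisfy $e(T_i,T_j)\le\delta c^2$ for $i<j$. Applying~\eqref{eq:dense} to
their union gives
\[
 \tfrac d2h^2c^2\le hc^2+\delta h^2c^2 .
\]
As $d=100\delta$, this shows $h\le1/(49\delta)\le1/\eta$.

Finally, put $R=W_{h+1}\cup\bigcup_i(T_i\cup S_i)$ and $A_i=W_i\sm(W_{i+1}\cup R)$. Then
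$A_i\subseteq\widehat T_i$ and $|R|\le\lambda/\eta+2h\lambda\le3\lambda/\eta$.
\end{proof}

\subsection{Connecting Lemma}
From now on we set $\zeta=\eta^{27}\mu$.

\begin{lemma}[Connecting Lemma]\label{lem:conn}
Let $F\subseteq V$ with $|F|\le\mu n/10$, and let $\vec x,\vec y$ be disjoint ordered copies of $K_k$,
each with at least $\zeta n$ common neighbours outside $F$. Then there is an
$(\vec x,\vec y;k)$-path with at most $\eta^{-2}$ inner vertices, none of which lies in $F$.
\end{lemma}

\begin{proof}
Let $V'$ arise from $V$ by removing $F$ and the vertices of $\vec x$ and $\vec y$. Apply the Partition
Lemma with $\lambda=\lceil\eta^{30}\mu n\rceil$. Call $i\in[h]$ \emph{large} if
$|A_i|\ge\eta^{29}\mu n$, and let $V''$ be the union of the classes with large index. Then
\[
 |V\sm(F\cup V'')|\le2k+3\lambda/\eta+\eta^{28}\mu n\le\zeta n/2 .
\]
In particular, $|V\sm V''|\le\mu n/4$, and each of $\vec x,\vec y$ has at least
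$\eta\zeta n/2\ge 2q/\eta^4$ common neighbours in some class with large index.

For distinct large $i,j$ put $p_{ij}=e(A_i,A_j)/(|A_i||A_j|)$. The ordered pair $(i,j)$ is
\emph{useful} if
\[
 p_{ij}\ge\mu/8\qquad\text{and}\qquad p_{ij}|A_j|\ge\eta\mu n/8 .
\]
We claim that the useful pairs, viewed as undirected edges, form a connected graph on the large
indices. Split these indices into nonempty sets $I$ and $J$, named so that $X=\bigcup_{i\in I}A_i$
has at most $n/2$ vertices. By inseparability,
\[
 e(X,V''\sm X)\ge\mu|X|n/2-|X||V\sm V''|\ge\mu n|X|/4 .
\]
So some $i\in I$ satisfies $\sum_{j\in J}p_{ij}|A_j|\ge\mu n/4$. The terms with $p_{ij}<\mu/8$
contribute at most $\mu n/8$, and $|J|\le1/\eta$. Thus $(i,j)$ is useful for some $j\in J$, which
proves the claim.

Now let $(i,j)$ be useful and let $Q$ be a set of at most $\eta^{-2}$ vertices. We check that the
Crossing Lemma applies to $A=A_i\sm Q$ and $B=A_j\sm Q$ with $p=p_{ij}/2\ge\mu/16$. Since
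$p_{ij}\min\{|A_i|,|A_j|\}\ge\eta^{29}\mu^2n/8\ge4|Q|$, we have
\[
 e(A,B)\ge p_{ij}|A_i||A_j|-|Q|(|A_i|+|A_j|)\ge p|A||B| .
\]
Furthermore,
\[
 \min\{p^{s-1}|A|,\,p^s|B|\}\ge\Big(\frac\mu{16}\Big)^{s-1}
 \min\Big\{\frac{\eta^{29}\mu n}2,\frac{\eta\mu n}{32}\Big\}\ge\eta^{30}\mu^sn\ge q/\eta^9 .
\]

Choose a path $i_1,\dots,i_\ell$ in the graph of useful pairs, possibly with $\ell=1$, such that
$N(\vec x)\cap A_{i_1}$ and $N(\vec y)\cap A_{i_\ell}$ have at least $2q/\eta^4$ vertices each. We
construct disjoint $k$-paths $P_0,\dots,P_\ell$. Using Corollary~\ref{cor:att}, let $P_0$ consist of
$\vec x$ followed by a $K_k$ in $A_{i_1}$ attached to $T_{i_1}$, and let $P_\ell$ consist of a $K_k$
in $A_{i_\ell}$ attached to $T_{i_\ell}$ followed by $\vec y$. For $j=1,\dots,\ell-1$ in turn, apply
the Crossing Lemma with $Q$ the set of vertices chosen so far. After reversing its output if
necessary, we get a $k$-path $P_j$ whose first end is attached to $T_{i_j}$ and whose last end is
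attached to $T_{i_{j+1}}$. Finally, for $j=1,\dots,\ell$, join $P_{j-1}$ to $P_j$ through unused
vertices of the hub $(T_{i_j},S_{i_j})$ by~\ref{H3}.

Altogether at most $9k\ell\le\eta^{-2}\le\eta^{15}\lambda$ vertices are chosen, which justifies all
these steps. All of them lie in $V'$.
\end{proof}

\subsection{Absorbing Path Lemma}
We only need to absorb vertices from a set $R$ that is known in advance, so each of them can be
given a private absorber. This way of handling a reservoir was used by K\"uhn and Osthus~\cite{KO}.
Our absorbers are those of~\cite{EMRSS}, except that a $k$-path on $2k$ vertices replaces the clique
$K_{2k}$, which need not exist under our assumptions.

\begin{lemma}[Absorbing Path Lemma]\label{lem:abs}
For every nonempty $R\subseteq V$ with $|R|\le\eta^{10}\mu n$ there is a $k$-path $P_A$ in $G-R$ on at
most $\eta^7\mu n$ vertices with the following properties. Its ends are disjoint and have at least
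$\eta^6\mu n$ common neighbours each. For every $R'\subseteq R$ there is a $k$-path with vertex set
$V(P_A)\cup R'$ and the same ends as $P_A$.
\end{lemma}

\begin{proof}
For every $v\in R$ in turn we choose a $k$-path $P_v$ on $2k$ unused vertices of $N(v)\sm R$. At least
$\mu n/2$ vertices are available, so by Corollary~\ref{cor:rich} we can ensure that both ends of
$P_v$ have at least $\eta^6\mu n$ common neighbours. Join the paths $P_v$ into one $k$-path $P_A$ by
the Connecting Lemma, always taking for $F$ the union of $R$ and the set of used vertices. This is
possible because
\[
 |F|\le(1+2k+\eta^{-2})|R|\le\eta^7\mu n
\]
at all times, and $\eta^6\mu-\eta^7\mu\ge\zeta$. To absorb $R'$, insert each $v\in R'$ between the
$k$-th and the $(k+1)$-st vertex of $P_v$.
\end{proof}

\subsection{Proof of the main result}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $k=1$. The independence number is at most $m=\sqrt{2\rho/d}\,n\le\mu n/4$, and in
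particular $n\ge4$. If $G-Z$ is disconnected and $X$ is the vertex set of a smallest component, then
$\mu|X|n/2\le e(X,V\sm X)\le|X||Z|$, so $|Z|\ge\mu n/2$. Thus the connectivity of $G$ is at least its
independence number, and $G$ is Hamiltonian by the theorem of Chv\'atal and Erd\H{o}s~\cite{CE}.

Now let $k\ge2$. Apply the Partition Lemma with $V'=V$ and $\lambda=\lceil\eta^{12}\mu n\rceil$. Then
$|R|\le\eta^{10}\mu n$, so $h\ge1$ and $R\neq\varnothing$. Let $P_A$ be the path given by
Lemma~\ref{lem:abs} for $R$.

\smallskip\noindent\emph{Paths between the hubs.}
By~\ref{H2} we can choose two ordered ports $\vec a_i,\vec b_i$ of the $i$-th hub for every
$i\in[h]$, all of them disjoint. Using the Connecting Lemma we join, through unused vertices,
$\vec b_i$ to $\vec a_{i+1}$ for $i<h$, the port $\vec b_h$ to the first end of $P_A$, and the last
end of $P_A$ to $\vec a_1$. The set to be avoided consists of $V(P_A)$ and at most
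$2kh+(h+1)\eta^{-2}\le\eta^{-4}$ further vertices. The ends of $P_A$ have at least $\zeta n$ common
neighbours outside this set. So do the ports, since by~\ref{H1} they have at least $\eta^{26}\mu n$
common neighbours in $R$, which is disjoint from $P_A$.

We obtain disjoint $k$-paths $Q_1,\dots,Q_h$, where $Q_i$ leads from $\vec b_i$ to $\vec a_{i+1}$
(indices modulo $h$) and $P_A$ is a segment of $Q_h$. They use at most $\eta^{-4}$ vertices of $R$.

\smallskip\noindent\emph{Covering the classes.}
While some $A_i$ has at least $\eta^{30}\mu n$ unused vertices, Corollary~\ref{cor:att} yields a
$k$-path on at least $\max\{2k,\eta^{34}\mu n/q\}$ of them whose ends are attached to $T_i$. We call
it an \emph{$i$-piece}. By~\eqref{eq:q}, the number of pieces obtained in this way is at most
\[
 \frac q{\eta^{34}\mu}\le\eta^{36}\mu n .
\]
Afterwards at most $\eta^{29}\mu n$ vertices outside $R$ are unused. For every such vertex
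$v\in A_i$, apply~\ref{H2} to the set of its unused neighbours in $T_i$, and insert $v$ in the middle
of the resulting path. This produces a further $i$-piece, whose ends are ports.

\smallskip\noindent\emph{Closing the cycle.}
For each $i$ we use~\ref{H3} to link $\vec a_i$, all $i$-pieces, and $\vec b_i$ through unused vertices
into a single $(\vec a_i,\vec b_i;k)$-path.

To justify these applications of~\ref{H2} and~\ref{H3}, note that there are at most
$2\eta^{29}\mu n$ pieces. Hence the number of used vertices in $R$ never exceeds
\[
 \eta^{-4}+7k\cdot2\eta^{29}\mu n+5kh\le\eta^{28}\mu n\le\eta^{15}\lambda .
\]
As all hubs lie in $R$, this is the bound needed for~\ref{H3}. It also shows that every $v\in A_i$
always has at least $\delta|T_i|-\eta^{15}\lambda\ge\eta^6|T_i|$ unused neighbours in $T_i$, as needed
for~\ref{H2}.

Together with $Q_1,\dots,Q_h$, the paths just constructed form the $k$-th power of a cycle. It covers
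$V\sm R$ and contains $P_A$ as a segment. Absorbing the unused vertices of $R$ into $P_A$ completes
the proof.
\end{proof}

\section{Spanning subgraphs of small bandwidth}\label{sec:bw}

We deduce Theorem~\ref{thm:bw} from Corollary~\ref{cor:rich}, the Connecting Lemma, and the bandwidth
theorem for robust zero-free Hamilton frameworks, which we now state with its definitions unfolded.
A subgraph $G'$ of an $n$-vertex graph $G$ is an \emph{$\eps$-approximation} if it has at least
$(1-\eps)n$ vertices and $\deg_{G'}(v)\ge\deg_G(v)-\eps n$ for all $v\in V(G')$.

\begin{thm}[{Lang \& Sanhueza-Matamala~\cite[Theorem~3.5]{LS}}]\label{thm:LS}
For all $k,\Delta\ge1$ and $\eps>0$ there are $\beta>0$ and $n_0$ such that the following holds. Let
$G$ be a graph on $n\ge n_0$ vertices, and let $\cH$ be a $(k+1)$-uniform hypergraph on $V(G)$ whose
edges are cliques of $G$. For an $\eps$-approximation $G'$ let $\cH'$ be the hypergraph on $V(G')$
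formed by the edges of $\cH$ that are cliques of $G'$. Suppose that for every such $G'$,
\begin{enumerate}[label=\upshape(F\arabic*)]
\item\label{F1} there is a cyclic sequence of vertices, with repetitions allowed, in which any $k+1$
consecutive vertices form a $K_{k+1}$ of $G'$ and every edge of $\cH'$ appears in this way;
\item\label{F2} $\cH'$ has a perfect fractional matching;
\item\label{F3} $\cH'$ contains a complete $(k+1)$-uniform hypergraph on $k+2$ vertices.
\end{enumerate}
Suppose also that
\begin{enumerate}[label=\upshape(F\arabic*),start=4]
\item\label{F4} for every $v\in V(G)$, at least $\eps n^{k+1}$ edges of $\cH$ avoid $v$ and share $k$
vertices with an edge of $\cH$ containing $v$.
\end{enumerate}
Then $G$ contains every $n$-vertex graph $H$ with $\chi(H)\le k+1$, $\Delta(H)\le\Delta$, and
$\bw(H)\le\beta n$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Halving $\mu$ increases $\Lambda$ by a factor of at most $\sqrt2$. So after enlarging $C$ and renaming
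the parameters, we may assume that $G$ is $(\rho/2,d)$-dense and $2\mu$-inseparable, where $\rho$
equals the right-hand side of~\eqref{eq:rho} with $C=2400$. Define $t$, $\eta$, and $\zeta$ as before,
and let $\eps>0$ be sufficiently small in terms of $k$, $d$, and $\mu$.

Let $G'$ be an $\eps$-approximation with $n'$ vertices. Each of its vertices has lost at most
$\eps n$ edges. Hence every $X\subseteq V(G')$ satisfies
\[
 e_{G'}(X)\ge e_G(X)-\eps n^2\quad\text{and}\quad
 e_{G'}(X,V(G')\sm X)\ge2\mu|X|(n-|X|)-\eps n|X| .
\]
Using the second estimate for the smaller side of a cut, we see that $G'$ is $(\rho,d)$-dense and
$\mu$-inseparable. Thus the results of Sections~\ref{sec:dense} and~\ref{sec:abs} apply to $G'$.

Call a $K_k$ \emph{rich} if it has at least $\eta^7\mu n$ common neighbours in $G$, and let $\cH$
consist of the copies of $K_{k+1}$ in $G$ that contain a rich $K_k$. Corollary~\ref{cor:rich} implies
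the following.
\begin{enumerate}[label=($\star$)]
\item\label{star} Every $W\subseteq V(G')$ with $|W|\ge\eta\mu n'$ spans in $G'$ at least
$\eta^{5t}|W|^{k+1}$ ordered copies of $K_{k+1}$ all of whose $k$-subsets are rich.
\end{enumerate}
If such a copy lies in $N_{G'}(v)$, then together with $v$ it spans a complete hypergraph in $\cH'$.
This proves~\ref{F3} and, taking $G'=G$, also~\ref{F4}.

A rich $K_k$ of $G'$ has at least $(\eta^7\mu-k\eps)n\ge\zeta n'$ common neighbours in $G'$. By the
Connecting Lemma, any two disjoint ordered rich cliques of $G'$ are therefore the ends of a $k$-path
in $G'$. If two rich cliques intersect, then~\ref{star} provides a third one, disjoint from both, and
we can travel via it. Every edge of $\cH'$ consists of a rich clique $\vec x$ and a further vertex
$u$, and it is traversed by the sequence $\vec x\,u\,\vec x$. Linking all these sequences cyclically
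proves~\ref{F1}.

Suppose that~\ref{F2} fails. By Farkas' lemma there are real weights on $V(G')$ with negative sum
such that every edge of $\cH'$ has nonnegative total weight. Scale them so that the minimum weight
is $-1$, attained at $v$. By~\ref{star}, fewer than $\eta\mu n'$ vertices have negative weight. The
neighbours of $v$ in $G'$ of weight less than $1/k$ span no rich $K_k$ in $G'$, so there are fewer
than $\eta\mu n'$ of them as well. Hence at least $\mu n'/2$ vertices have weight at least $1/k$, and
the sum of all weights is at least $\mu n'/(2k)-\eta\mu n'>0$. This contradiction proves~\ref{F2},
and Theorem~\ref{thm:LS} applies.
\end{proof}

\section{Extremal constructions}\label{sec:constr}

The lower bounds on $\rho^*$ in Theorem~\ref{thm:sharp} follow from Theorem~\ref{thm:main}, because
$\Lambda=O(\sqrt{\log(2/d)})$ for fixed $\mu$ and $\Lambda=O(1)$ for fixed $d$. For the upper bounds
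we construct arbitrarily large graphs that do not even contain a spanning $k$-path.

The constructions use \emph{$b$-blow-ups}, in which vertices become independent \emph{clusters} of
size $b$ and edges become complete bipartite graphs. Suppose that an $n$-vertex graph is partitioned
into clusters of size at most $b$, and that adding all edges inside the clusters results in
independence number at most $a$. Then Tur\'an's theorem gives
\begin{equation}\label{eq:turan}
 2e(U)\ge\frac{|U|^2}a-b|U|\ge\frac{|U|^2}{2a}-\frac{ab^2}2
\end{equation}
for every vertex set $U$. In other words, the graph is $\big(\frac{ab^2}{4n^2},\frac1{2a}\big)$-dense.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\ref{it:d}]
We use the familiar space barrier for clique factors (see, e.g.,~\cite{HHWY}). Let
$a=\lfloor1/(2d)\rfloor$. Brada\v{c}~\cite[Theorem~1.1]{Bradac} proved that for fixed $k\ge2$ there are
$K_{k+1}$-free graphs with independence number at most $a$ on
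\[
 N=\Omega\big(a^k/(\log a)^{2k-2}\big)
\]
vertices. Take the $b$-blow-up of such a graph, and add a set $A$ of $\lceil\mu Nb/(1-\mu)\rceil$
vertices adjacent to all other vertices. The resulting graph has $n$ vertices, where
$\mu n\le|A|\le\mu n+1$.

In every cut, a proportion of at least $\mu$ of the vertices on one of the two sides belongs to $A$.
Hence the graph is $\mu$-inseparable. By~\eqref{eq:turan} it is $(\rho,d)$-dense with
\[
 \rho=\frac a{4N^2}=O\big(d^{\,2k-1}\log^{4k-4}(1/d)\big).
\]
A spanning $k$-path would contain $\lfloor n/(k+1)\rfloor$ disjoint copies of $K_{k+1}$, each of which
meets $A$. This is impossible for large $n$, since $\mu<1/(k+1)$.
\end{proof}

For $b=1$ and $a\to\infty$ these graphs have independence number at most $n^{1/k+o(1)}$. Thus the
exponent in Corollary~\ref{cor:ind} is optimal.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\ref{it:mu}]
Let $\Gamma$ be a $K_{s,s}$-free graph with $N$ vertices and at least $gN$ edges, where $g$ is an
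integer with $2\le g\le N/4$. We shall show that
\begin{equation}\label{eq:zar}
 \rho^*\Big(k,d,\frac g{16N}\Big)\le N^{-2}\qquad\text{for all }d\le\tfrac14 .
\end{equation}
In a subgraph of $\Gamma$ of minimum degree at least $g$, choose a vertex $z$ and a set $A_0$ of $g$
of its neighbours. Let $B_0$ be a disjoint copy of $V(\Gamma)\sm\{z\}$. Turn $A_0$ and $B_0$ into
cliques, and join $x\in A_0$ to $y\in B_0$ if the corresponding vertices are adjacent in $\Gamma$.
Take the $b$-blow-up of this graph, with parts $A$ and $B$, and add one vertex $z^*$ with
neighbourhood $A$. The resulting graph $G$ has $n$ vertices, where $Nb\le n\le2Nb$. We have $|A|=gb$
and $|B|\ge3|A|$, and every vertex of $A$ has at least $(g-1)b\ge|A|/2$ neighbours in $B$.
By~\eqref{eq:turan} with $a=2$, the graph $G$ is $(N^{-2},1/4)$-dense.

Consider a cut $(X,Y)$, named so that $|X\cap B|\le|B|/2$. Every vertex of $X\cap B$ has at least
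$|B|/2-b\ge|A|$ neighbours in $Y$. If $|X\cap B|\ge|A|/4$, then $|X|\le7|X\cap B|$, and so
$e(X,Y)\ge|A||X|/7$. Otherwise every vertex of $X\sm\{z^*\}$ has at least $|A|/4$ neighbours in $Y$,
and so $e(X,Y)\ge|A||X|/8$; this bound also holds for $X=\{z^*\}$. Since $|A|/(8n)\ge g/(16N)$, the
graph $G$ is $g/(16N)$-inseparable.

Suppose that $G$ has a spanning $k$-path. As $k\ge2s-2$, every \emph{window} of $2s-1$ consecutive
vertices is a clique. A window containing $z^*$ avoids $B$. On the other hand $|B|\ge2n/3$, so for
large $b$ some window has at least $s-1$ vertices in $B$. Sliding the window, we find one with exactly
$s-1\ge1$ vertices in $B$. It avoids $z^*$ and thus has $s$ vertices in $A$. Its vertices lie in
distinct clusters, and together with $z$ they give a $K_{s,s}$ in $\Gamma$. This contradiction
proves~\eqref{eq:zar}.

Now assume that $\ex(N,K_{s,s})\ge cN^{2-1/\sigma}$ for some $c>0$, $\sigma>1$, and all large $N$. For
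small $\mu$ take $N=\lfloor(c/(32\mu))^\sigma\rfloor$ and $g=\lceil16\mu N\rceil$. Then
$2\le g\le N/4$ and $g\le32\mu N\le cN^{1-1/\sigma}$, so~\eqref{eq:zar} yields
$\rho^*(k,d,\mu)=O(\mu^{2\sigma})$. The probabilistic deletion method allows $\sigma=(s+1)/2$ for every
$s$ (see~\cite{FuS}). For $s\in\{2,3\}$, that is, for $2\le k\le5$, we may take $\sigma=s$
by~\cite{Brown,ERS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,\ref{it:k}]
Let $N=\lfloor2^{k/2}\rfloor$. By the first moment method and Hoeffding's inequality, with probability
tending to $1$ as $k\to\infty$, the random graph $G(N,1/2)$ is $K_{k+1}$-free, has minimum degree at
least $0.4N$, and satisfies $e(X,Y)\ge|X||Y|/2-3N^{3/2}$ for all vertex sets $X,Y$. Consider a
$b$-blow-up of such a graph, with $n=Nb$ vertices. There $e(X,Y)-|X||Y|/2$ is bilinear in the sizes of
the intersections of $X$ and $Y$ with the clusters, so it is minimised by unions of clusters. Hence
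\[
 e(X,Y)\ge|X||Y|/2-3N^{-1/2}n^2
\]
for all $X,Y$, and the blow-up is $(2N^{-1/2},1/2)$-dense. For large $k$ it is also
$1/4$-inseparable: use the minimum degree if one side of the cut has at most $n/10$ vertices, and the
last estimate otherwise. As it contains no $K_{k+1}$, we get $\rho^*\le2N^{-1/2}=2^{-\Omega(k)}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $k\ge6$ we have not determined the exponent of $\mu$ unconditionally. It lies between $s+1$ and
$2s$. By~\eqref{eq:zar}, a bound $\rho^*(k,1/4,\mu)=\Omega(\mu^{2\sigma})$ with $1<\sigma<s$ would imply
$\ex(N,K_{s,s})=O(N^{2-1/\sigma})$. So any improvement of this exponent in Theorem~\ref{thm:main}
would show that the K\H{o}v\'ari--S\'os--Tur\'an exponent is not tight.

When $d$ and $\mu$ are both sufficiently small in terms of $k\ge2$, our results give
\[
 \log(1/\rho^*)=\Theta\big(k\log(1/(d\mu))\big)
\]
with absolute implied constants. We do not know the exact exponent in this range, for instance along
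the line $d=\mu$. It also remains open whether, for fixed $\mu$, the factor
$\exp\big(-O(k\sqrt{\log(2/d)})\big)$ in~\eqref{eq:rho} can be replaced by a negative power of
$\log(2/d)$.

\end{document}
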